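# Exact bounces for anisotropic collapse in super-renormalizable gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study homogeneous gravitational collapse in ghost-free, super-renormalizable gravity with the Kuz'min–Tomboulis form factor, using the full nonlinear field equations and allowing arbitrary shear. Let the degree $N$ of the form factor be large enough. We prove that every classical Bianchi I collapse of a fluid with $0\le w\le1$, and every vacuum Kasner collapse, is the asymptotic past of a smooth, geodesically complete solution that re-expands indefinitely. The bounce is driven by a wave packet of curvature that is absent from the linearized theory. It occurs when the sum of the matter and shear energy densities reaches a universal value proportional to $N^216^{-N}$. In vacuum, the Kasner exponents change as $p_i\to 2/3-p_i$.

## I. Introduction

In general relativity, a contracting homogeneous cloud reaches a singularity in finite time. The energy density of any shear eventually overtakes that of dust or radiation, and the singularity is then of Kasner type, like the one inside a Schwarzschild black hole. A theory that terminates the collapse should therefore do so in the presence of shear, and even in vacuum.

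Bambi, Malafarina and Modesto [1] argued that in ghost-free, super-renormalizable gravity [2] the isotropic collapse of dust or radiation ends in a bounce. They obtained the scale factor by applying the modified graviton propagator to a fictitious source. The method was extended to anisotropic metrics in Ref. [3], but it does not produce solutions of the nonlinear equations.

Exact bounces follow in related non-local theories from the ansatz $\Box R=r_1R+r_2$ [4]. The closest to our result is the Bianchi I solution of Ref. [5]. It needs a cosmological constant and either matter adapted to the metric or a tuned form factor, and it tends to de Sitter space rather than to a classical collapse. The known isotropic bounces of this kind with de Sitter asymptotics carry ghost radiation or an unstable scalar [6]. Exact regular black holes exist in non-local theories in five or more dimensions [7], but their regularity comes from an added infinite tower of curvature terms.

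In this paper, we keep the action of Ref. [1] and the Tomboulis form factor of its Appendix A, with no added terms. For all sufficiently large degrees, we prove that the full equations have a bounce for every amount and direction of shear, including vacuum. We are not aware of an earlier exact solution of such a theory that joins an anisotropic Einstein collapse to an Einstein expansion.

## II. Theoretical framework

We use the signature $(-+++)$ and set $8\pi G=\Lambda=1$, where $\Lambda$ is the scale of non-locality. The action is

$$S=\frac12\int d^4x\sqrt{-g}\,\big[R+G_{\mu\nu}F(\Box)R^{\mu\nu}\big]+S_{\rm m},\qquad F(x)=\frac{P(x)-1}{x}.\tag{1}$$

The linearized equations are $P(\Box)G_{\mu\nu}=T_{\mu\nu}$. We take

$$P(x)=e^{\frac12{\rm Ein}(x^{2N})}=c\,|x|^Ne^{\frac12\Gamma(0,x^{2N})},\qquad {\rm Ein}(y)=\int_0^y\frac{1-e^{-s}}{s}\,ds,\tag{2}$$

where $c=e^{\gamma_E/2}$ and the second form holds for real $x$. In the notation of Ref. [1], $P=V^{-1}$ and $N=\gamma+1$. This function is entire and has no zeros, and the theory is super-renormalizable for $N\geq4$.

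Let $\Omega=\{|x|\le1\}\cup\{|\arg x|\le\pi/8N\}$. On the unit disc $P$ is bounded, and on the rest of $\Omega$ we have $\Gamma(0,x^{2N})=O(e^{-|x|^{2N}/2})$. Hence

$$F(x)=c\,x^{N-1}+b(x),\qquad |b(x)|\le \frac{C}{1+|x|}\quad\text{on }\Omega .\tag{3}$$

Here and below, $C$ is independent of $N$.

Functions of $\Box$ are understood spectrally, as they are in the momentum-space treatment of Ref. [1]. On diagonal homogeneous tensors, $\Box$ is a non-negative self-adjoint operator in $L^2(\sqrt{-g}\,dt)$, and

$$b(\Box)=\frac1{2\pi i}\oint_{\partial\Omega}b(z)(z-\Box)^{-1}dz .\tag{4}$$

The field equations follow by varying the local term and the resolvents. They are integrals over $z$ of covariant local expressions in the metric and in $(z-\Box)^{-1}R_{\mu\nu}$. For the metrics below, spatial translations and reflections make them homogeneous and diagonal. They are therefore equivalent to stationarity of the action per unit comoving volume under compactly supported variations of the scale factors and the lapse.

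## III. Homogeneous collapse

We consider

$$ds^2=-dt^2+\sum_{i=1}^3a_i(t)^2dx_i^2,\qquad H_i=\frac{\dot a_i}{a_i},\qquad v=a_1a_2a_3=e^\ell,\qquad \theta=\dot\ell,\tag{5}$$

with a comoving fluid of density $\rho=\rho_0v^{-1-w}$. On $\mathbb R^3$ we use the form $\langle A,B\rangle=\frac12\sum_{i\ne j}A_iB_j$, of signature $(+--)$, and we write $\mathbf 1=(1,1,1)$. The expanding and contracting solutions of general relativity are

$$H^\pm(\ell)=\pm\frac{\Theta(\ell)}3\mathbf 1+\sigma e^{-\ell},\qquad \frac{\Theta^2}{3}=\rho+\frac{|\sigma|^2}{2v^2},\tag{6}$$

where $\sigma$ is a constant vector with $\sum\sigma_i=0$.

**Theorem.** *There is $N_0$ such that, for all $N\ge N_0$, $w\in[0,1]$ and $(\rho_0,\sigma)\neq0$ with $\rho_0\ge0$, the theory (1)–(2) has a smooth solution (5), defined for all $t$, with the following properties.*

*(a) It is geodesically complete. The components of its Riemann tensor in the comoving orthonormal frame are bounded by $C2^{-N}$.*

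*(b) It joins the classical collapse to the classical expansion with the same $(\rho_0,\sigma)$. Namely, there are solutions $a_i^\pm$ of Eq. (6) such that $v/v^\pm\to1$ and $\ln a_i=\ln a_i^\pm+o(\ln|t|)$ as $t\to\pm\infty$. Moreover, $\int_{\pm t>0}v|H-H^\pm(\ell)|^2dt<\infty$.*

*(c) As $N\to\infty$, uniformly in $w,\rho_0,\sigma$,*

$$\max_t\Big(\rho+\frac{|\sigma|^2}{2v^2}\Big)=\big(3\pi^2e^{-\gamma_E}I^2+o(1)\big)\,N^2\,16^{-N},\tag{7}$$

*where $I>0$ is the number defined in Appendix A.*

*For $\sigma=0$ the solution can be taken isotropic.*

### A. The reduced action

We describe a diagonal tensor by its spatial orthonormal components $r_i$ and by $E=\frac12(T_{00}+\sum r_i)$. For the Ricci tensor, $E=G_{00}$ and

$$\mathcal R=(r,E)=(\dot H+\theta H,\ \langle H,H\rangle).\tag{8}$$

The only non-zero derivatives of the frame are $\nabla_ie_0=H_ie_i$ and $\nabla_ie_i=H_ie_0$. With $\partial=d/dt$, it follows that $\Box$ acts as $D=-\partial^2-\theta\partial+M$, where

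$$(M\mathcal R)^r_i=2H_i^2\Big(2E-\sum_jr_j+r_i\Big),\qquad (M\mathcal R)^E=\sum_i(M\mathcal R)^r_i.\tag{9}$$

Put $Q(\mathcal R,\mathcal R')=\langle r,r'\rangle-EE'$. Then $G_{\mu\nu}F(\Box)R^{\mu\nu}=-2Q(\mathcal R,F(D)\mathcal R)$, and up to a total derivative

$$-S=\int v\,\big[\langle H,H\rangle+\rho+Q(\mathcal R,F(D)\mathcal R)\big]dt .\tag{10}$$

Equation (10) displays the mechanism. The component $E$ is quadratic in $H$, so the linearized theory misses it, and it enters $Q$ with a negative sign. If $H$ oscillates at frequency 1, then $E$ oscillates at frequency 2, where $F\sim4^N$. This gives an attractive self-interaction that balances the kinetic term at the small amplitude

$$\varepsilon=2^{-N}.$$

The result is a wave packet localized in time. Its effect on the slow motion resembles that of the S-branes used in string cosmology [8].

We write $A\lesssim B$, or $A=\tilde O(B)$, when $|A|\le N^CB$ uniformly in $w,\rho_0,\sigma$. With $[\omega]=\max(1,|\omega|)$, we use the Sobolev norm $\|U\|^2=\int[\omega]^{2N}|\hat U|^2d\omega$. We write $\|\cdot\|_2$ and $(\cdot,\cdot)$ for the Euclidean $L^2$ norm and product, and $|U|_j(t)=\max_{i\le j}|\partial^iU(t)|$.

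Let $N-1=2l+\iota$ with $\iota\in\{0,1\}$, and $\Pi=\partial^\iota(-\partial^2)^l$. Define

$$Y[H]=\partial^\iota D^l\mathcal R=\sum_{m\ge1}Y_m(H),\tag{11}$$

where $Y_m$ has degree $m$ in $H$ and is identified with its symmetric multilinear form. By integration by parts, the local term $\int vQ(\mathcal R,D^{N-1}\mathcal R)$ equals $\int vQ(Y,Y)$, plus $\int vQ(D^l\mathcal R,MD^l\mathcal R)$ if $\iota=1$. The packet is governed by

$$J(U)=\int\big[\langle U,U\rangle+\langle\dot U,b(-\partial^2)\dot U\rangle+c\,Q(\hat Y,\hat Y)\big]dt,\qquad \hat Y=\sum_{m\le3}Y_m(U).\tag{12}$$

The packet has a phase $\varphi$ and a polarization $n$ with $\langle n,n\rangle=1$ and $\sum n_i>0$. We label $n$ by its traceless part $d$ and set

$$\Phi(n)=\frac{41}{60}\sum_in_i+\frac34n_1n_2n_3=\sqrt3\,\Big(\frac{23}{30}+\frac{13}{120}|d|^2+O(|d|^3)\Big).\tag{13}$$

We restrict $d$ to a fixed small disc on whose boundary $\Phi$ exceeds its central value.

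**Proposition 1.** *There is a smooth family $U_0(\varphi,n)=nh+\text{higher harmonics}$, with $h$ scalar, that has the following properties. Let $\zeta_1,\dots,\zeta_4$ be the derivatives of $nh$ with respect to $t$, $\varphi$ and the two components of $d$.*

*(i) $\|(1+|t|)\partial^jU_0\|_2\lesssim\varepsilon$ for $j\le N+1$.*

*(ii) $J(U_0)=J_*-(9/16)^NN\varepsilon^2\,[A\,\Phi(n)^2+o(1)]$. Here $A>0$ is a constant, and $J_*=(4\pi I/c+o(1))N\varepsilon^2$ depends only on $N$.*

*(iii) $\|J'(U_0)\|\lesssim0.6^N\varepsilon$.*

*(iv) The Hessian $J''(U_0)$, restricted to $\{\xi:(\xi,\zeta_j)=0\}$, has an inverse of norm $\lesssim1$.*

The proof is in Appendices A and B.

### B. Matching the packet to the collapse

Set $\kappa=\frac34J_*$ and rescale the spatial coordinates so that $\Theta(0)=\kappa$. Let $s(t)$ be smooth, odd and non-decreasing, with $s={\rm sign}\,t$ for $|t|\ge2N^2$ and $|\partial^js|\le N^{-j}$ for $j\le N+1$. One obtains it by convolving ${\rm sign}\,t$ with $N+1$ normalized boxes of width $2N$ and a mollifier.

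Let $\bar\ell$ solve $\dot{\bar\ell}=s\Theta(\bar\ell)$ with $\bar\ell(0)=0$, and put $\bar v=e^{\bar\ell}$. We parametrize metrics by $\ell_0=\ell(0)$ and $U$, through

$$H=y+u,\qquad y=\frac{s\,\Theta(\ell)}3\mathbf 1+\sigma e^{-\ell},\qquad u=\bar v^{-1/2}U,\qquad \dot\ell=\sum_iH_i.\tag{14}$$

Let $Z(\ell)=\frac13\int_0^\ell e^{x}\Theta(x)dx$. Subtracting the time derivative of $2sZ+2\langle\sigma,\ln a\rangle$ from the integrand of Eq. (10) gives the finite action

$$W(\ell_0,U)=\int\Big\{v\Big[\langle u,u\rangle+Q(\mathcal R,F(D)\mathcal R)+\frac{1-s^2}3\Theta^2\Big]-2\dot s\,Z(\ell)\Big\}dt.\tag{15}$$

**Proposition 2.** *Let $\delta=\varepsilon^{1/3}$. On the complex ball $|\ell_0|\le\delta$, $\|\xi\|\le\varepsilon\delta$, the action is analytic and*

$$W(\ell_0,U_0+\xi)=e^{\ell_0}J(U_0+\xi)-4Z(\ell_0)+\tilde O(\varepsilon^3).\tag{16}$$

*Moreover, $\Delta=\ell-\bar\ell$ satisfies $\sup|\Delta|\lesssim\delta$ and $\Delta\to0$ as $|t|\to\infty$.*

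The proof is in Appendix C.

### C. Proof of the theorem

We use a variational Lyapunov–Schmidt reduction, in the spirit of Ref. [9].

*Constrained critical points.* Regard $W/\varepsilon^2$ as a function of $x=(\ell_0,\xi/\varepsilon)$, with $(\xi,\zeta_j)=0$. By Cauchy's estimates on the half ball, the remainder in Eq. (16) contributes $\tilde O(\varepsilon^{2/3})$ to the gradient and $\tilde O(\varepsilon^{1/3})$ to the Hessian.

Since $4Z'(0)=J_*$ and $0.6<2^{-2/3}$, Proposition 1 shows that the whole gradient at $x=0$ is $\tilde O(\varepsilon^{2/3})$. We also have

$$J_*-4Z''(0)=-\tfrac43\Theta'(0)\ge\tfrac23\kappa .$$

Together with (iii) and (iv), this shows that the Hessian has an inverse of norm $\lesssim1$. The third derivatives of the main part are $\lesssim1$.

The contraction principle now gives a unique small constrained critical point. It satisfies $|x|\lesssim\varepsilon^{2/3}$ and depends smoothly on $(\varphi,n)$. Its action differs from $W(0,U_0)$ by $\tilde O(\varepsilon^{10/3})$. Because $\varepsilon\ll(9/16)^N$,

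$$W_{\rm red}(\varphi,n)=J_*-(9/16)^NN\varepsilon^2\,[A\,\Phi(n)^2+o(1)].\tag{17}$$

By Eq. (13), the maximum of $W_{\rm red}$ over the product of the circle and the disc is attained in the interior. We take that point. There $W'=\sum_j\lambda_j(\zeta_j,\cdot)$ for some multipliers $\lambda_j$.

*Regularity and reparametrizations.* The only term of $W'[\delta U]$ that contains $\partial^N\delta U$ is $2c\int v\bar v^{-1/2}\langle Y^r,\Pi\partial\,\delta U\rangle$. The others are bounded by the $H^{N-1}$ norm of $\delta U$. Hence $v\bar v^{-1/2}Y^r\in H^1$, and so $U\in H^{N+1}$.

Let $\psi$ be smooth, with $\dot\psi$ of compact support. The curve $\tau\mapsto a_i(t+\tau\psi(t))$ then has the admissible tangent

$$\delta\ell_0=\psi(0)\theta(0),\qquad \delta u=\psi\,\big(\dot u+\tfrac13\dot s\,\Theta\mathbf 1\big)+\dot\psi H.\tag{18}$$

The deformed metric is isometric to the original one with its lapse changed on the support of $\dot\psi$. The isometry preserves $W$, because changing $s$ on a compact set only adds the derivative of a compactly supported function to the integrand. Thus $W'$ evaluated on (18) is a lapse variation of the action. In particular, it vanishes for $\psi=1$.

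*The multipliers vanish.* The functional $W'$ annihilates four vectors: the translation just found, and the three derivatives of the constrained critical point with respect to $(\varphi,d)$. Differentiating $(\xi,\zeta_j)=0$, and integrating by parts for the translation, shows that their products with the $\zeta_j$ form the Gram matrix $(\zeta_i,\zeta_j)$ up to $\tilde O(\varepsilon^{8/3})$. The inverse of the Gram matrix is $\tilde O(\varepsilon^{-2})$. Therefore all $\lambda_j=0$.

Compactly supported variations of the $a_i$ are admissible and give the spatial field equations. The variations (18) give the lapse equation. The highest derivative has a constant invertible coefficient, so the usual bootstrap for ordinary differential equations gives smoothness.

*Properties of the solution.* For $|t|\ge2N^2$ the function $\bar v$ is classical, and $C^{-1}(1+\kappa|t|)\le\bar v\le C(1+\kappa|t|)^2$. Since $U\in L^2$, we have $\int_0^t|u|=O(\sqrt{\ln|t|})$. Together with $\Delta\to0$, this proves (b).

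Next, $\min\ell=o(1)$, so the left side of Eq. (7) is $(1+o(1))\kappa^2/3$. This proves (c).

By Eq. (B3) below, $H$ and $\dot H$ are bounded by $C\varepsilon$, which bounds the curvature. Equation (6) gives $|\sigma_i|/v\le2\Theta/3$. Hence $a_i\ge v^{-1/3}|t|^{-o(1)}\ge|t|^{-2/3-o(1)}$ at large $|t|$. Conservation of the spatial momenta bounds the affine derivative of $t$ along any geodesic by a constant times $(1+|t|)^{3/4}$. No geodesic can therefore escape in finite affine parameter, and (a) follows.

Finally, let $\sigma=0$. Then $W$ is invariant under permutations of the axes. At $d=0$ the constrained critical point is isotropic by uniqueness, and $\partial_dW_{\rm red}=0$ by symmetry. Maximizing over $\varphi$ alone gives an isotropic solution. ∎

## IV. Kasner transitions and trapped surfaces

In vacuum, $a_i=|t|^{p_i^\pm+o(1)}$ as $t\to\pm\infty$, with $p_i^\pm=\frac13\pm\sigma_i/(v\Theta)$. The theorem thus provides, for every Kasner collapse, an exact nonsingular transition with

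$$p_i^+=\tfrac23-p_i^- .\tag{19}$$

This rule is known in loop quantum cosmology and in several modified gravity models [10]. Here it is realized in a super-renormalizable theory. The exponents $(-\frac13,\frac23,\frac23)$ of the Schwarzschild singularity are mapped to the flat ones $(1,0,0)$.

For the isotropic solution, a sphere of comoving radius $r$ is trapped or anti-trapped when $r|\dot a|>1$. Equation (14) gives

$$|\dot a|\le C|U|+C\kappa(1+\kappa|t|)^{-1/3},$$

so $\dot a\to0$ in both time directions. Each comoving sphere is therefore trapped only within a bounded interval of time. Since $\max|\dot a|$ is of order $\varepsilon$, spheres below a threshold radius of order $2^N/\Lambda$ at the bounce are never trapped. These two features were proposed in Ref. [1], and they now hold for an exact solution.

The bounce itself differs from the one suggested by the propagator method. The Hubble rate oscillates at frequency $\Lambda$, and the curvature stays exponentially below $\Lambda^2$.

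## V. Summary and conclusions

For Tomboulis form factors of large degree, the full equations of the theory (1) have geodesically complete bounces for dust, radiation and vacuum, with arbitrary shear. The critical density (7) does not depend, to leading order, on how the energy is shared between matter and shear.

The result has definite limits. The bound $N_0$ is not explicit, and exponential form factors are not covered. We have constructed neither an exterior for a finite cloud nor a proof of stability. Finally, Ricci-flat metrics remain solutions of this theory [11], so the singular Kasner metric coexists with our regular solution. The field equations allow every such collapse to terminate, but the asymptotic past alone does not force it to.

## Appendix A: The envelope equation

Let $m(k)=\exp[\frac12{\rm Ein}(e^{4k})-k]$. Its logarithmic derivative increases from $-1$ to $1$, and $m$ is comparable to $e^{|k|}$. With $\tilde f(k)=f(-k)$, define $\mathcal Tf=(f*f*\tilde f)/m$. The use of log-concavity below is inspired by the total positivity method of Ref. [12].

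**Lemma.** *The equation $f=\mathcal Tf$ has a smooth, positive, log-concave solution that decays, with its derivatives, faster than every exponential. For complex $g\in L^2(m\,dk)$, consider the real quadratic forms*

$$q_\perp(g)=\int m|g|^2-{\rm Re}\,(f*f,g*g),\qquad q_\parallel(g)=q_\perp(g)-2\|f*g\|_2^2 .$$

*Their kernels are ${\rm span}_{\mathbb R}\{f\}$ and ${\rm span}_{\mathbb R}\{if,ikf\}$, respectively.*

We fix such an $f$ and set $I=\int mf^2dk$.

*Existence.* Work in the real Hilbert space $L^2(m\,dk)$, with norm $\|\cdot\|_m$. The functional $K(f)=\|f*f\|_2^2$ is bounded on the unit sphere and has gradient $4\mathcal Tf$. It is convex, being a multiple of the fourth power of the $L^4$ norm of the Fourier transform.

Starting from a normalized Gaussian, put $f_{j+1}=\mathcal Tf_j/\|\mathcal Tf_j\|_m$. Then $\|\mathcal Tf_j\|_m\ge K(f_j)$, and convexity gives

$$K(f_{j+1})\ge K(f_j)+2\|\mathcal Tf_j\|_m\|f_{j+1}-f_j\|_m^2 .$$

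Thus $f_{j+1}-f_j\to0$. Convolution preserves log-concavity [13], so the $f_j$ are log-concave, and they are bounded by $C/m$. By Helly's theorem and dominated convergence, a subsequence converges in norm. A multiple of the limit solves $f=\mathcal Tf$.

The equation forces the support of $f$ to be all of $\mathbb R$. Each substitution into the equation improves the exponential decay rate by at least $1/2$. Since $f$ is unimodal, it has bounded variation, and substitution also gives smoothness and decay of the derivatives. The same bootstrap applies to elements of the kernels.

We will also need

$$|f'/f|\le C(1+|k|).\tag{A1}$$

For large positive $k$, the equation gives $m(k+1)f(k+1)\ge C^{-1}\int_{k-1}^kf\ge C^{-1}f(k)$. Concavity of $\ln f$ then gives (A1). Negative $k$ is treated in the same way.

*Kernels.* Give the hyperplane $k_1+k_2=k_3+k_4$ the probability density proportional to $\prod f(k_j)$. Its marginals are proportional to $mf^2=f\,(f*f*\tilde f)$, which is log-concave. For real $\psi$, write $\psi_j=\psi(k_j)$. Up to a common positive factor,

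$$q_\perp(f\psi)=\tfrac12\mathbb E(\psi_1-\psi_2)^2,\qquad q_\perp(if\psi)=\tfrac12\mathbb E(\psi_1+\psi_2)^2,$$

$$q_\parallel(if\psi)=\tfrac14\mathbb E(\psi_1+\psi_2-\psi_3-\psi_4)^2 .$$

These vanish exactly when $\psi$ is constant, zero and affine, respectively. Real and imaginary parts decouple, so it remains to show that

$$\psi=(2T_3+T_2)\psi,\qquad T_j\psi=\mathbb E[\psi_j\,|\,k_1],\tag{A2}$$

implies $\psi=0$. This is clear for constant $\psi$, so suppose that $\psi$ is not constant.

Given $k_1$, the density of $k_3$ is proportional to $f(k_3)(f*\tilde f)(k_1-k_3)$, and that of $k_2$ to $f(k_2)(f*f)(k_1+k_2)$. By log-concavity, these families have increasing and decreasing likelihood ratios, respectively. The ratios are not constant, because the convolutions are integrable. Hence $T_3$ and $-T_2$ map non-constant non-decreasing functions to strictly increasing ones.

Let $\Psi'=|\psi'|$. By (A1), $\Psi'\in L^2(mf^2)$. The Poincaré inequality for log-concave measures [14] then gives $\Psi\in L^2(mf^2)$. Put $T=2T_3-T_2$. By (A2),

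$$T\Psi\pm\psi=2T_3(\Psi\pm\psi)-T_2(\Psi\mp\psi),$$

and both of these functions are strictly increasing. Therefore $T\Psi-\Psi$ is non-decreasing and not constant, so its covariance with $k$ is positive. But $T$ is symmetric, $T1=1$, and $Tk=k$ because $k_1=k_3+k_4-k_2$. The covariance must then vanish, a contradiction. ∎

## Appendix B: Proof of Proposition 1

### 1. Multilinear bounds

We have $Y_1(H)=(\Pi\dot H,0)$ and $Y_2^E(H)=\Pi\langle H,H\rangle$. In general, $Y_m$ is a sum of at most $(CN)^m$ terms, each applying $N+1-m$ derivatives to partial products of $m$ factors. For $m\ge2$, the Leibniz rule gives

$$|Y_m(H^1,\dots,H^m)|\le(CN)^m\,m^N\prod_j|H^j|_{N-1}.\tag{B1}$$

For $m=2,3$, the Fourier symbol of $Y_m$ is $\lesssim\max_S[S]^{N-1}$, where $S$ runs over sums of subsets of the input frequencies $\omega_j$. We also have $\int[\omega]^{N-1}|\hat U|\le C\|U\|$. By Young's inequality, the restriction of $Y_m$ to a set of frequencies maps into $L^2$ with norm $\lesssim\vartheta^N$, where $\vartheta$ is the supremum of $\max_S[S]/\prod[\omega_j]$ on that set.

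Let $I_j=\{|\omega-j|\le j/10\}$. Using $[\omega_1][\omega_2]\ge|\omega_1+\omega_2|-1$, we find:

| Operator | Frequencies | Bound on $\vartheta$ |
|---|---|---|
| $Y_2$ | all | $2$ |
| $Y_2$ | inputs not both in $I_1$ and not both in $-I_1$ | a constant below $2$ |
| $Y_2$ | output in $\pm I_1$ | $1.1$ |
| $Y_2$ | output in $\pm I_3$ | $1.6$ |
| $Y_3$ | all | $3$ |
| $Y_3$ | output in $\pm I_1\cup\pm I_2$ | $2.2$ |

### 2. The first harmonic

Let $\chi$ be a smooth cutoff supported in $I_1$, equal to 1 for $|\omega-1|\le1/20$. We solve

$$P(-\partial^2)h_+=2c\,\chi(-i\partial)\big[\bar h_+(-\partial^2)^{N-1}h_+^2\big]\tag{B2}$$

with the ansatz

$$h_+=\lambda e^{i\varphi}\int e^{-k/2}f_N(k)\,e^{i(1+k/N)t}dk,\qquad \lambda=\sqrt{2/c}\;\varepsilon,\qquad h=2\,{\rm Re}\,h_+ .\tag{B3}$$

The equation becomes

$$f_N(k)=\frac{\chi(1+k/N)}{m_N(k)}\iint\beta_N(k_1+k_2)f_N(k_1)f_N(k_2)f_N(k_1+k_2-k)\,dk_1dk_2 .$$

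Here $m_N=e^{-k}P((1+k/N)^2)$, and $\beta_N(x)=e^{-x}(1+x/2N)^{2N-2}$, which we set to zero for $|x|>N/5$.

On $|k|\le N/10$ we have $m_N\ge C^{-1}e^{0.9|k|}$ and $|m_N'|\le Cm_N$, while $\beta_N\le C$. Locally uniformly, $m_N\to m$ with its derivative, and $\beta_N\to1$. The cubic map above therefore converges in norm to $\mathcal T$ on the space of real $C^1$ functions with $|f|+|f'|\le Ce^{-25|k|}$.

On this space $\mathcal T'(f)$ is compact, and $1-\mathcal T'(f)$ is injective by the Lemma. The implicit function theorem gives solutions $f_N\to f$. Their decay implies that removing $\chi$ changes Eq. (B2) only by $\tilde O(\varepsilon^2)$ in $L^2$.

We define

$$J_*=2\int\bar h_+P(-\partial^2)h_+\,dt-2c\,\|\Pi h_+^2\|_2^2 .$$

By Eq. (B2) and Plancherel's theorem, $J_*=2\pi N\lambda^2(I+o(1))$, as stated in (ii).

### 3. Higher harmonics and the value of $J$

Set $U_1=nh_+$, and define

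$$\Pi\dot U_2=-Y_2^r(U_1),\qquad \Pi\dot U_3=-2Y_2^r(U_1,U_2)-Y_3^r(U_1),$$

$$X=2Y_2^E(U_1,U_2)+Y_3^E(U_1),\qquad U_0=2\,{\rm Re}\,(U_1+U_2+U_3).$$

Each $U_j$ has spectrum in $I_j$. It is $j$-linear in $h_+$, with a symbol that is $\lesssim1$ together with its first derivatives. This proves (i), and also $\|U_j\|_2\lesssim\varepsilon^j$.

Expand $\hat Y(U_0)$ in $h_+$ and $\bar h_+$. A term of degree $m$ with at most $m'$ factors of each kind has $L^2$ norm $\lesssim(m'/2^m)^N$. This is $\tilde O(\varepsilon^2)$ unless $m'=m\le3$. Hence

$$\hat Y(U_0)=\big(n\,\Pi\dot h,\ 2\,{\rm Re}\,(\Pi h_+^2+X)\big)+\tilde O(\varepsilon^2).\tag{B4}$$

The windows $I_j$ are disjoint, and $1+xb(x)=P(x)-cx^N$ is bounded for $x\geq0$. Consequently,

$$J(U_0)=J_*-2c\|X\|_2^2+\tilde O(\varepsilon^3).\tag{B5}$$

To compute $X$, note that $D$ is triangular on products of positive-frequency waves, with the squared total frequencies on the diagonal. The entries of $D^l$ thus involve divided differences of $x^l$ at well-separated points. Up to exponentially smaller terms, the symbol of $X$ is the symbol of $\Pi$ at $\omega_1+\omega_2+\omega_3$ times an $N$-independent rational function that is regular on $I_1^3$. We need this function only at $(1,1,1)$.

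Take the formal series $H=ne^{it}+n^{(2)}e^{2it}+\cdots$, and put $\nu=\sum n_i$. Decompose $\mathcal R$ into eigenvectors of $D$ with eigenvalues $j^2$, of the form $x_je^{ijt}+\sum_{k>j}x_{jk}e^{ikt}$. Equations (8) and (9) give

$$x_1=(in,0),\qquad x_{12}=\big(-\tfrac13\nu n,\,0\big),\qquad x_2=\big(2in^{(2)}+\tfrac43\nu n,\ 1\big).$$

The definition of $U_2$ requires $x_2^r=0$ up to exponentially small terms, so $n^{(2)}=\frac{2i}3\nu n$. At third order, the $E$ components of the eigenvalue equations are

$$8x_{13}^E=-2i\sum_in_i^2(n_i-\nu)=2i(\nu-3n_1n_2n_3),\qquad 5x_{23}^E=2i\nu .$$

The total third-order coefficient of $E$ is $2\langle n,n^{(2)}\rangle=4i\nu/3$. Therefore

$$x_3^E=i\big[\big(\tfrac43-\tfrac14-\tfrac25\big)\nu+\tfrac34n_1n_2n_3\big]=i\,\Phi(n).$$

Dominated convergence in the variables $k_j$ now gives

$$\|X\|_2^2=2\pi N\lambda^6\,9^{N-1}\big[\Phi(n)^2\,\|f_1*f_1*f_1\|_2^2+o(1)\big],\qquad f_1=e^{-k/6}f .$$

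With Eq. (B5), this proves (ii). The expansion in Eq. (13) follows from $\nu^2=3+\frac32|d|^2$ and $n_1n_2n_3=\nu^3/27-\nu|d|^2/6+d_1d_2d_3$.

### 4. The gradient

Let $\|\eta\|=1$. The variation of $\hat Y$ is $Y_1(\eta)+2Y_2(U_0,\eta)+3Y_3(U_0,U_0,\eta)$, and we pair it with Eq. (B4). The leading part of $J'(U_0)\eta$ is

$$2\int\big[P(-\partial^2)h-2c\,h\,(-\partial^2)^{N-1}\,2\,{\rm Re}\,h_+^2\big]\langle n,\eta\rangle\,dt .$$

Near frequency $\pm1$, the bracket is $\tilde O(\varepsilon^2)$ by Eq. (B2). Its part in $\pm I_3$ contributes $\tilde O(2.7^{-N}\varepsilon)$.

We bound the other terms using the table, together with $\|X\|_2\lesssim(3/4)^N\varepsilon$.

- The pairing of $n\Pi\dot h$ with $Y_2$ is $\lesssim1.1^N\varepsilon^2$.
- The pairings of $n\Pi\dot h$ and $\Pi h_+^2$ with $Y_3$ are $\lesssim2.2^N\varepsilon^3$.
- The pairings of $X$ with $Y_2$ and $Y_3$ are $\lesssim(3/4)^N\varepsilon\,(1.6^N\varepsilon+3^N\varepsilon^2)$.
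- The pairing of $\Pi h_+^2$ with $\Pi\langle U_0-nh,\eta\rangle$ is $\lesssim\varepsilon^2$, because $\|(-\partial^2)^{N-1}h_+^2\|_2\lesssim1$ and $|U_0-nh|\lesssim\varepsilon^2$.
- The remainder in Eq. (B4), and the contribution of $U_0-nh$ to the first two terms of Eq. (12), give $\tilde O(\varepsilon^2)$.

Each of these is $\lesssim0.6^N\varepsilon$, which proves (iii).

### 5. The Hessian

Up to operators of exponentially small norm, we may drop $Y_3$ and $X$ from $J''(U_0)$. We may also restrict $Y_2$ to inputs that lie both in $I_1$ or both in $-I_1$. Its output then lies in $\pm I_2$ and is orthogonal to $n\Pi\dot h$.

With this restricted $Y_2$, put $\eta'=\eta+2(\Pi\partial)^{-1}Y_2^r(nh,\eta)$. This map and its inverse have norm $\lesssim1$. It leaves unchanged the part $\eta_+$ of $\eta$ in $I_1$, and $\|\eta'-\eta\|_2$ is exponentially small. To the same accuracy,

$$\tfrac12J''[\eta,\eta]\simeq\int\langle\eta',P(-\partial^2)\eta'\rangle-8c\,\|\Pi(h_+\langle n,\eta_+\rangle)\|_2^2-4c\,{\rm Re}\int\overline{\Pi h_+^2}\;\Pi\langle\eta_+,\eta_+\rangle .$$

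Outside $\pm I_1$ this form is uniformly invertible, since $P(\omega^2)$ is comparable to $[\omega]^{2N}$.

Inside, write $\eta_+$ as in Eq. (B3), with $f_N$ replaced by $gn+g_1n^{(a)}+g_2n^{(b)}$. Here $n^{(a)},n^{(b)}$ complete $n$ to a Lorentz frame. After division by $4\pi N\lambda^2$, the form tends to

$$q_\parallel(g)-q_\perp(g_1)-q_\perp(g_2).$$

The convergence is in operator norm. Indeed, after conjugation by $m_N^{1/2}$, each block is the identity minus an integral operator whose kernel converges pointwise and is bounded by $Ce^{-0.45(|k|+|k'|)}$.

The limit is a Fredholm form. By the Lemma, its kernel is spanned by the limits of $\partial_\varphi(nh)$, $N(\partial_t-\partial_\varphi)(nh)$ and $\partial_d(nh)$, suitably normalized. This proves (iv). It also shows that the Gram matrix of the $\zeta_j$ has inverse $\tilde O(\varepsilon^{-2})$. ∎

## Appendix C: Proof of Proposition 2

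Put $\mu=1+\kappa|t|$, and recall that $\varepsilon^2\lesssim\kappa\lesssim\varepsilon^2$. Equation (6) gives $-1\le\Theta'/\Theta\le-\frac12$. Hence $\Theta(\bar\ell)$ is comparable to $\kappa/\mu$, and $C^{-1}\mu\le\bar v\le C\mu^2$. The functions $\Theta$ and $\sigma e^{-\ell}$ are analytic and bounded by $C\kappa/\mu$ for complex $|\ell-\bar\ell|\le\frac12$.

*The volume.* We have $\dot\Delta=s[\Theta(\bar\ell+\Delta)-\Theta(\bar\ell)]+\sum u_i$. The propagator of the linear part from $t'$ to $t$ is comparable to $\mu(t')/\mu(t)$. The corresponding integral equation gives

$$|\Delta(t)|\le\frac C{\mu(t)}\Big[|\ell_0|+\Big|\int_0^t\big(\mu|u|+\kappa|\Delta|^2\big)dt'\Big|\Big].$$

By (i), $U_0$ contributes $\tilde O(\varepsilon)$. By the Cauchy–Schwarz inequality, $\xi$ contributes at most $C\kappa^{-1/2}\|\xi\|\lesssim\delta$. A contraction argument gives a solution that is analytic in $(\ell_0,\xi)$, with $\sup|\Delta|\lesssim\delta$.

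The source terms tend to zero as $|t|\to\infty$, so $\limsup|\Delta|\le C\limsup|\Delta|^2$. Therefore $\Delta\to0$.

*Derivatives of the background.* Let $G$ be $\Theta$ or $\sigma e^{-\ell}$. For $1\le j\le N$, Faà di Bruno's formula gives

$$|\partial^jG(\ell)|\le\frac\kappa\mu\sum_{m\ge1}C^mm^N|\theta|_{j-1}^m .$$

This is $\lesssim(\kappa/\mu)|\theta|_{j-1}$ whenever $|\theta|_{j-1}\lesssim\varepsilon$. Multiplication by $s$ costs only a bounded factor in the Leibniz rule. Induction on $j$, first for $u=0$ and then in general, gives

$$|\bar v^{1/2}\partial^ju-\partial^jU|\lesssim2^N\kappa\,|U|_{j-1}\qquad(1\le j\le N),$$

$$|y|_N\lesssim\frac\kappa\mu,\qquad |\dot y|_{N-1}\lesssim\frac\kappa\mu\Big(\frac\kappa\mu+|u|_{N-1}+1_{\{|t|\le2N^2\}}\Big).$$

In particular, $|H|_{N-1}\lesssim\varepsilon$. The functions $v^{1/2}|\dot y|_{N-1}$ and $2^Nv^{1/2}|y|_N^2$ are $\tilde O(\varepsilon^2)$ in $L^2$.

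*The local term.* Insert $H=y+u$ in Eq. (B1). The terms containing $y$ are $\tilde O(\varepsilon^2)$ in $L^2(v\,dt)$. The terms of degree $m\ge4$ in $u$ sum to at most $\sum_{m\ge4}N^{Cm}(m/2^m)^N\lesssim\varepsilon^2$. Thus, in $L^2$,

$$e^{-\ell_0/2}v^{1/2}Y[H]=\sum_{m\le3}\alpha_mY_m(U)+\tilde O(\varepsilon^2),\qquad \alpha_m=e^{(\Delta-\ell_0)/2}\,\bar v^{(1-m)/2}.$$

These coefficients satisfy $|\alpha_m|\le C$, $|\alpha_m-1|\lesssim\varepsilon|t|$ and $|\alpha_1-1|\lesssim\delta$.

Now replace each $\alpha_m$ by 1. In terms with a factor $U_0$, the error is $\tilde O(\varepsilon^2)$ by (i). In terms containing only $\xi$, it is $\tilde O(\varepsilon\delta^2)$. Hence

$$e^{-\ell_0/2}v^{1/2}Y[H]=\hat Y(U)+\mathcal E,\qquad \|\mathcal E\|_2\lesssim\varepsilon\delta^2,\qquad \Big\|\frac{\mathcal E}{1+|t|}\Big\|_2\lesssim\varepsilon^2.\tag{C1}$$

We also have $\|(1+|t|)\hat Y(U_0)\|_2\lesssim\varepsilon$ and $\|\hat Y(U)-\hat Y(U_0)\|_2\lesssim\varepsilon\delta$. Since $\delta^3=\varepsilon$, it follows that

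$$\int vQ(Y,Y)=e^{\ell_0}\int Q(\hat Y,\hat Y)+\tilde O(\varepsilon^3).$$

The extra term present for $\iota=1$ is $\tilde O(\varepsilon^4)$, because $|M|\lesssim\varepsilon^2$.

*The non-local term.* We have

$$v^{1/2}Dv^{-1/2}=-\partial^2+\mathcal V,\qquad \mathcal V=\tfrac12\dot\theta+\tfrac14\theta^2+M,\qquad \sup|\mathcal V|\lesssim\varepsilon .$$

On $\partial\Omega$, the free resolvent has norm at most $CN/(1+|z|)$. Equations (3), (4) and the Neumann series show that $b(-\partial^2+\mathcal V)$ is analytic in $\mathcal V$ and differs from $b(-\partial^2)$ by $\tilde O(\varepsilon)$ in operator norm.

As above, $e^{-\ell_0/2}v^{1/2}\mathcal R=(\dot U,0)+\mathcal E'$, where $\mathcal E'$ obeys the bounds in (C1). By Cauchy's estimate, $|\partial_\omega b(\omega^2)|\lesssim1$, so $\|(1+|t|)\,b(-\partial^2)\dot U_0\|_2\lesssim\varepsilon$. The non-local term therefore equals $e^{\ell_0}\int\langle\dot U,b(-\partial^2)\dot U\rangle+\tilde O(\varepsilon^3)$.

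*The remaining terms.* The same argument gives $\int v\langle u,u\rangle=e^{\ell_0}\int\langle U,U\rangle+\tilde O(\varepsilon^3)$. The term with $1-s^2$ is $\tilde O(\kappa^2)$. On the support of $\dot s$ we have $|\ell-\ell_0|\lesssim\varepsilon$ and $|Z'|\le C\kappa$, so

$$2\int\dot s\,Z(\ell)\,dt=4Z(\ell_0)+\tilde O(\varepsilon^3).$$

Adding these contributions proves Eq. (16). All the maps used are analytic and the bounds are uniform, so $W$ is analytic on the ball. ∎

## References

[1] C. Bambi, D. Malafarina and L. Modesto, arXiv:1306.1668.

[2] Yu. V. Kuz'min, Sov. J. Nucl. Phys. **50**, 1011 (1989); E. T. Tomboulis, arXiv:hep-th/9702146; L. Modesto, arXiv:1107.2403.

[3] G. Calcagni, L. Modesto and P. Nicolini, arXiv:1306.5332.

[4] T. Biswas, A. Mazumdar and W. Siegel, arXiv:hep-th/0508194; T. Biswas, T. Koivisto and A. Mazumdar, arXiv:1005.0590.

[5] K. S. Kumar, S. Maheshwari, A. Mazumdar and J. Peng, arXiv:2103.13980.

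[6] H. Hu, A. S. Koshelev and A. Naskar, arXiv:2607.11765.

[7] P. Bueno, P. A. Cano, R. A. Hennigar and Á. J. Murcia, arXiv:2607.07790.

[8] R. Brandenberger, C. Kounnas, H. Partouche, S. Patil and N. Toumbas, arXiv:1312.2524.

[9] A. Ambrosetti and M. Badiale, Ann. Inst. H. Poincaré C **15**, 233 (1998).

[10] E. Wilson-Ewing, arXiv:1711.10943; M. de Cesare and E. Wilson-Ewing, arXiv:1910.03616.

[11] Y.-D. Li, L. Modesto and L. Rachwał, arXiv:1506.08619.

[12] J. P. Albert and J. L. Bona, IMA J. Appl. Math. **46**, 1 (1991).

[13] A. Prékopa, Acta Sci. Math. (Szeged) **34**, 335 (1973).

[14] S. G. Bobkov, Ann. Probab. **27**, 1903 (1999).
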